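\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\md}[1]{\ (\operatorname{mod}\, #1)}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Av{\mathbb{E}}

\begin{document}

\title{A short proof of the Green--Harper sieve bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \subset \{1,\dots,X\}$ be confined, modulo each odd prime $p \leq X^{1/2}$, to a set $S_p$ of $\frac12(p+1)$ residue classes. Green and Harper showed that if each $S_p$ has at least $(\frac1{16}+\delta)p^3$ additive quadruples, then the large sieve bound $|A| \ll X^{1/2}$ improves to $|A| \ll X^{1/2-c\delta^2}$. We give a short proof that needs neither Pollard's theorem nor any selection of well-behaved primes. It yields the stronger bound $|A| \ll X^{1/2-\sqrt{\delta}/100}$.
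\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textsc{Notation.} The set of positive integers up to $X$ is denoted by $[X]$. The letter $p$ always stands for an odd prime, and all implied constants are absolute. The additive energy $E(S)$ of a finite subset $S$ of $\Z$ or $\Z/p\Z$ is its number of additive quadruples, meaning solutions in $S$ of $s_1+s_2=s_3+s_4$. Equivalently, $E(S)=\sum_h |S\cap(S+h)|^2$.

If $A\subset[X]$ meets at most $\frac12(p+1)$ classes modulo each $p\leq X^{1/2}$, then the large sieve gives $|A|\ll X^{1/2}$, and the squares attain this bound. The inverse large sieve problem (see Helfgott and Venkatesh \cite{hv}) asks whether every set that comes close to the bound has quadratic structure. For recent progress we refer to Croot, Mao, Pohoata and Yip \cite{cmpy}.

The squares modulo $p$ have energy $(\frac1{16}+o(1))p^3$. Green and Harper \cite[Theorem 1.1]{gh} proved that if the permitted classes have energy at least $(\frac1{16}+\delta)p^3$ for every $p\leq X^{1/2}$, then $|A|\ll X^{1/2-c\delta^2}$ for an absolute constant $c>0$. The purpose of this note is to give a simpler proof of their theorem, in the following stronger form.

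\begin{theorem}\label{main}
Let $0<\delta\leq1$, $X \geq 1$ and $A\subset[X]$. For each $p\leq X^{1/2}$, let $S_p\subset\Z/p\Z$ be a set of size $\frac12(p+1)$ containing $A\md p$. Assume that $E(S_p)\geq(\frac1{16}+\delta)p^3$ whenever $X^{0.48}<p\leq X^{0.49}$. Then
\[ |A|\ll X^{1/2-\sqrt\delta/100}. \]
\end{theorem}

The restriction $\delta\leq1$ costs nothing, because $E(S_p)\leq p^3$. Since then $\sqrt\delta\geq\delta^2$, we recover \cite[Theorem 1.1]{gh} with $c=\frac1{100}$. A saving of order $\sqrt\delta$ was predicted, without proof, in a remark in \cite[Section 3]{gh}.

\vspace{11pt}
We keep three ideas of Green and Harper. These are to compare the distribution of $A$ modulo $p$ with the uniform distribution on $S_p$, to pass between energy modulo $p$ and energy in $\Z$ by the large sieve, and to apply Gallagher's larger sieve both to the sets $A\cap(A+h)$ and to the set of popular differences $h$. The simplification comes from two changes.

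The main one concerns their ``differenced larger sieve'' \cite[Proposition 3.5]{gh}. Its proof \cite[Lemmas 3.6--3.10]{gh} selects a set of primes, then selects a set of differences for each of those primes, and uses a theorem of Pollard \cite{pollard} to confine these differences to few residue classes. Shao's variant for sets of small doubling \cite[Proposition 3.1]{shao} similarly relies on a robust Cauchy--Davenport theorem. We instead use the larger sieve with arbitrary test functions, so that the output of one application is the test function for the next. This shows at once that if $X^\alpha$ differences each have $X^\alpha$ representations, then $E(S_p)/p^3$ is at least $\alpha^3-o(1)$ on average. Parseval's identity bounds the same quantity by $\frac3{32}+o(1)$, which keeps $\alpha$ below $\frac5{11}$.

The second change is to sum a variance identity over all the primes, in place of first isolating those above which $A$ has ``uniform fibres'' \cite[Lemma 2.4 and Corollaries 3.3, 3.4]{gh}. This removes the auxiliary parameters from that part of the argument, and it is the source of the exponent $\sqrt\delta$.

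The only results quoted without proof are the classical large sieve and the estimates $\sum_{p\leq Q}\log p\ll Q$ and $\sum_{p\leq Q}\frac{\log p}p=\log Q+O(1)$ of Chebyshev and Mertens.

\section{Fourier coefficients and the two sieves}

\textsc{Fourier coefficients.} For $f,g:\Z/p\Z\to\R$ put $\langle f,g\rangle:=\frac1p\sum_xf(x)g(x)$ and $\|f\|^2:=\langle f,f\rangle$. With $e(\theta):=e^{2\pi i\theta}$, define
\[ \hat f(r):=\frac1p\sum_xf(x)e(-rx/p),\qquad \|f\|_*:=\Big(\sum_{r\neq0}|\hat f(r)|^4\Big)^{1/4}, \]
where $x$ and $r$ run over $\Z/p\Z$. Then $\|\cdot\|_*$ obeys the triangle inequality, and Parseval's identity $\|f\|^2=\sum_r|\hat f(r)|^2$ gives $\|f\|_*\leq\|f\|$.

\begin{lemma}\label{local}
Let $S\subset\Z/p\Z$ have size $\frac12(p+1)$, and put $g:=\frac p{|S|}1_S$. Then
\[ \frac{E(S)}{p^3}=\frac{1+\|g\|_*^4}{16}+O\Big(\frac1p\Big)\leq\frac3{32}+O\Big(\frac1p\Big). \]
\end{lemma}

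\begin{proof}
We have $\hat g(0)=1$ and $\|g\|^2=p/|S|<2$, so $\sum_{r\neq0}|\hat g(r)|^2<1$. The distinct frequencies $r$ and $-r$ contribute equally to this sum. Each term is therefore less than $\frac12$, whence $\|g\|_*^4\leq\frac12$. Both claims now follow from
\[ \frac{E(S)}{p^3}=\sum_r|\widehat{1_S}(r)|^4=\Big(\frac{p+1}{2p}\Big)^4\big(1+\|g\|_*^4\big). \qedhere \]
\end{proof}

\textsc{The large sieve.} We use the two standard forms, both of which can be found in Montgomery's survey \cite{mont}. The analytic form implies that, for complex numbers $a_n$ supported on $N$ consecutive integers,
\begin{equation}\label{large}
\sum_{p\leq Q}\sum_{r=1}^{p-1}\Big|\sum_na_ne(rn/p)\Big|^2\leq(N+Q^2)\sum_n|a_n|^2.
\end{equation}
The arithmetic form gives the familiar bound mentioned in the introduction: if $A\subset[X]$ meets at most $\frac12(p+1)$ classes modulo each $p\leq X^{1/2}$, then
\begin{equation}\label{baseline}
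|A|\leq 2X\Big(\sum_{\substack{q\leq X^{1/2}\\ q\text{ odd}}}\mu^2(q)\prod_{p\mid q}\frac{p-1}{p+1}\Big)^{-1}\ll X^{1/2}.
\end{equation}
We need \eqref{baseline} only to make the constant in Theorem \ref{main} independent of $\delta$.

\vspace{11pt}
\textsc{The larger sieve.} Describe the distribution modulo $p$ of a nonempty set $B\subset[X]$ by the function
\[ f_{B,p}(x):=\frac p{|B|}\,\#\{b\in B:b\equiv x\md p\}. \]
Thus $\langle f_{B,p},w\rangle$ is the average of $w(b)$ over $b\in B$, for any $w:\Z/p\Z\to\R$. The next lemma is the inequality underlying Gallagher's sieve \cite{gallagher}, with his proof.

\begin{lemma}\label{larger}
There is an absolute constant $C>0$ such that, if $B\subset[X]$ and $|B|\geq Q\geq1$, then
\[ \sum_{p\leq Q}\frac{\log p}p\|f_{B,p}\|^2\leq\log X+C. \]
\end{lemma}

\begin{proof}
The left-hand side equals
\[ \frac1{|B|^2}\sum_{b,b'\in B}\ \sum_{\substack{p\leq Q\\ p\mid b-b'}}\log p. \]
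For $b\neq b'$ the inner sum is at most $\log|b-b'|\leq\log X$. The pairs with $b=b'$ contribute $O(Q/|B|)=O(1)$ in total.
\end{proof}

\section{Sieving by sets of large energy}

We deduce Theorem \ref{main} from the following explicit version of the differenced larger sieve. It involves no hypothesis on the energy of the sets $S_p$.

\begin{proposition}\label{energy}
Let $X$ exceed a suitable absolute constant, and let $A\subset[X]$. For each $p\leq X^{1/2}$, assume that $A\md p$ is contained in a set $S_p$ of size $\frac12(p+1)$. Then $E(A)\leq4X^{5/11}|A|^2$.
\end{proposition}

The proposition forces a large set $A$ to have small Fourier coefficients modulo most large primes. If $S_p$ has large ones, then $A$ must be spread unevenly over $S_p$, and the larger sieve turns this unevenness into a saving.

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{energy}]
We may assume that $X$ is large and that $|A|\geq X^{0.49}$, as otherwise the bound is immediate. Write $f_p:=f_{A,p}$ and $g_p:=\frac p{|S_p|}1_{S_p}$, and let $\mathscr P$ be the set of all primes in $(X^{0.48},X^{0.49}]$.

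We have $|\hat f_p(r)|^2=|A|^{-2}\sum_h|A\cap(A+h)|e(rh/p)$, with coefficients supported on at most $2X$ consecutive integers. Hence \eqref{large} and Proposition \ref{energy} give
\[ \sum_{p\leq X^{1/2}}\|f_p\|_*^4\leq\frac{3XE(A)}{|A|^4}\leq\frac{12X^{16/11}}{|A|^2}\ll X^{0.475}. \]
(The first inequality is the lifting argument of \cite[Lemma 3.2]{gh}.) Since $\sum_{p\in\mathscr P}(\frac{\log p}p)^2\ll X^{-0.48}\log^2X$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{small}
\sum_{p\in\mathscr P}\frac{\log p}p\|f_p\|_*^2\ll1.
\end{equation}

For $p\in\mathscr P$, the hypothesis on $E(S_p)$ and Lemma \ref{local} give $\|g_p\|_*^4\geq16\delta-O(1/p)$. By the triangle inequality,
\[ 4\sqrt\delta-O(p^{-1/2})\leq\|g_p\|_*^2\leq\big(\|f_p-g_p\|+\|f_p\|_*\big)^2\leq2\|f_p-g_p\|^2+2\|f_p\|_*^2. \]
Sum this over $\mathscr P$ with the weights $\frac{\log p}p$, whose total is $\frac1{100}\log X+O(1)$. In view of \eqref{small}, we get
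\begin{equation}\label{far}
\sum_{p\in\mathscr P}\frac{\log p}p\|f_p-g_p\|^2\geq\frac{\sqrt\delta}{50}\log X-O(1).
\end{equation}

Finally, for every $p\leq X^{1/2}$ the inclusion $A\md p\subset S_p$ shows that $\langle f_p,g_p\rangle=p/|S_p|=\|g_p\|^2$. This gives the variance identity
\[ \|f_p\|^2=\frac{2p}{p+1}+\|f_p-g_p\|^2. \]
Insert it into Lemma \ref{larger}, with $B=A$ and $Q:=\min(|A|,X^{1/2})\geq X^{0.49}$. By \eqref{far},
\[ 2\log Q+\frac{\sqrt\delta}{50}\log X\leq\log X+O(1). \]
Thus $Q\ll X^{1/2-\sqrt\delta/100}$. The theorem follows, because $|A|\ll Q$ by \eqref{baseline}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Put $Q:=X^{5/11}$ and
\[ H:=\{h\in[X]:|A\cap(A+h)|\geq Q\}. \]
It is enough to show that $|H|<Q$. Indeed, in the sum $E(A)=\sum_h|A\cap(A+h)|^2$ the terms with $|h|\in H\cup\{0\}$ then contribute at most $(2Q+1)|A|^2$, and the others at most $Q\sum_h|A\cap(A+h)|=Q|A|^2$.

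Let $L:=\sum_{p\leq Q}\frac{\log p}p$, and write $\Av_p\,t_p:=L^{-1}\sum_{p\leq Q}\frac{\log p}pt_p$ for the weighted average over primes. With $C$ as in Lemma \ref{larger}, set
\[ \alpha:=\frac L{\log X+C}=\frac5{11}+o(1). \]
That lemma says that $\Av_p\|f_{B,p}\|^2\leq1/\alpha$ for every $B\subset[X]$ with $|B|\geq Q$. For such $B$ and any functions $w_p:\Z/p\Z\to\R$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{test}
\alpha\Big(\frac1{|B|}\sum_{b\in B}\Av_p\,w_p(b)\Big)^2=\alpha\big(\Av_p\langle f_{B,p},w_p\rangle\big)^2\leq\Av_p\|w_p\|^2.
\end{equation}

We use \eqref{test} twice. Write $\sigma_p(h):=|S_p\cap(S_p+h)|/p$. Given $h\in H$, first take $B=A\cap(A+h)$ and $w_p=1_{S_p\cap(S_p+h)}$. Then $w_p(b)=1$ for all $b\in B$, and so
\[ \alpha\leq\Av_p\,\sigma_p(h)\qquad\text{for every }h\in H. \]
If $|H|\geq Q$, we may next take $B=H$ and $w_p=\sigma_p$. The last display and Lemma \ref{local} then give
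\[ \alpha^3\leq\Av_p\|\sigma_p\|^2=\Av_p\frac{E(S_p)}{p^3}\leq\frac3{32}+O\Big(\frac1{\log X}\Big). \]
This is false for large $X$, because $(\frac5{11})^3>0.0939$ while $\frac3{32}=0.09375$. Hence $|H|<Q$.
\end{proof}

\emph{Remark.} Any constant below $\frac18=(\frac12)^3$ in place of $\frac3{32}$ would have given a power saving. The value $\frac18$ is the normalised energy of a subgroup of index two. Pairing $r$ with $-r$ in Lemma \ref{local} is what rules out such behaviour in $\Z/p\Z$, a role played in \cite{gh} by Pollard's theorem.

\end{document}
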